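\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cp}{\bC P^2}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dirac indices and cyclic actions on definite $4$--manifolds]
{Dirac indices and smooth cyclic group actions\\ on definite $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
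We give a short proof of the theorem of Hambleton and Tanase that a smooth
action of a cyclic group of odd order on a simply-connected definite
$4$--manifold has the singular set, rotation numbers and homology
representation of an equivariant connected sum of linear actions on $\cp$.
The equivariant Dirac indices of such a manifold are actual representations,
and the connected sum is read off from those of dimension $0$, $1$ and $3$.
\end{abstract}

\maketitle

\section*{Introduction}

Linear actions of a cyclic group on $\cp$ can be joined by equivariant
connected sums, giving a large family of smooth actions on definite
$4$--manifolds. How far can a general smooth action differ from these models?

Throughout, $X$ is a closed, smooth, simply-connected $4$--manifold with
positive definite intersection form, and $\pi=C_m$ is a cyclic group of odd
order acting smoothly on $X$. After dividing by the kernel, we may assume that
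the action is effective. It has three basic invariants:
\begin{enumerate}
\item[(A)] the permutation module $H_2(X;\bZ)$;
\item[(B)] the $\pi$--space $\Sing(X)$ of points $x$ whose isotropy group
$\pi_x$ is non-trivial;
\item[(C)] the oriented representations $T_xX$ of the groups $\pi_x$, that is,
the rotation numbers.
\end{enumerate}
Hambleton and Tanase \cite{HT} showed that these cannot distinguish $X$ from a
linear model. Our purpose is to give a simpler proof of their theorem.

\begin{thma}
There is an equivariant connected sum $(Y,\pi)$ of linear actions on $\cp$,
together with a $\pi$--equivariant isometry $H_2(X;\bZ)\cong H_2(Y;\bZ)$ and a
$\pi$--equivariant homeomorphism $f\colon\Sing(X)\to\Sing(Y)$, such that
$T_xX\cong T_{f(x)}Y$ as oriented representations of $\pi_x=\pi_{f(x)}$ for
every $x\in\Sing(X)$.
\end{thma}

As in \cite{HT}, the summands are attached in orbits, starting from a linear
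action on $S^4$. Our isometry also matches the homology classes of the singular
$2$--spheres (Proposition~\ref{prop:classes}). The second theorem of \cite{HT}
follows at once. By an example of Edmonds \cite{Ed1}, it fails for locally
linear actions.

\begin{thmb}
If $\Sing(X)$ is discrete, then the action is semi-free.
\end{thmb}

Theorem~A was proved for homologically trivial actions by Hambleton and Lee
\cite{HL1}, and in general in \cite{T,HT}. These proofs put the instanton
moduli space in equivariant general position \cite{HL2}, establish
transversality at the reducibles, and analyse the singular strata and their
closures. For groups of prime order $p$, Baraglia \cite{B2} recently gave a
Seiberg--Witten proof. He expands the index formula modulo $p$, axiomatizes the
resulting congruences as ``weight systems'', and classifies these, with a
separate treatment of $p=2,3,5$. His theorem also determines the weights of all
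equivariant line bundles.

The proof below treats all odd orders at once, and uses no moduli spaces,
transversality or congruences. For $g\ne1$ we regard the Dirac index as a trace
on the complex algebra $H^*(X^g;\bC)$. By the equivariant form of Donaldson's
theorem, every index is an actual representation. The indices of dimension $0$
give an orthogonal basis of the algebra. Those of dimension $1$ are characters,
and this forces a quadratic relation to factor (Lemma~\ref{lem:quad}). The
factors order the summands and locate their connecting points. The indices of
dimension $3$ give the linear actions on the summands (Lemma~\ref{lem:cubic}).
We then attach the summands one orbit at a time.

Several ideas are borrowed. The tree of linear actions, with one summand for
each basis line bundle, comes from \cite{HL1,HT}. The use of the equivariant
Donaldson theorem for this problem, a Frobenius algebra of fixed point data
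(there over $\bZ/p$), and the triviality of orbit sums in
Lemma~\ref{lem:basis} come from \cite{B2}. Our basis and our quadratic and
cubic relations are multiplicative analogues of those that Baraglia found for
families of definite $4$--manifolds \cite{B1}.

\section{The linear models}

Let $\mu\subset\bC^*$ be the group of $m$th roots of unity, and write
$z\sim z'$ if $z\in\mu z'$. Since $m$ is odd, square roots exist uniquely in
$\mu$, and real numbers with $z\sim z'$ are equal. A \emph{character} will
always mean a homomorphism to $\mu$.

\subsection{Rotation numbers}
An oriented real $4$--dimensional representation $T$ of a subgroup
$H\subseteq\pi$ is the sum $(\alpha,\beta)$ of two complex lines, on which $H$
acts by characters $\alpha$ and $\beta$. We have
$(\alpha,\beta)\cong(\beta,\alpha)\cong(\alpha^{-1},\beta^{-1})$, and reversing
the orientation gives $\overline T=(\alpha,\beta^{-1})$. Define a real-valued
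function on $H$ by
\[
\Delta_T=(\alpha^{1/2}-\alpha^{-1/2})(\beta^{1/2}-\beta^{-1/2})
\sim(\alpha-1)(\beta-1).
\]
Then $\Delta_{\overline T}=-\Delta_T$. Since $H$ is cyclic, $\Delta_T$ vanishes
identically if and only if $T$ has the form $(1,\nu)$.

\begin{lemma}\label{lem:euler}
If $\Delta_T(g)\sim\Delta_{T'}(g)$ for all $g\in H$, and $\Delta_T$ is not
identically zero, then $T\cong T'$ as oriented representations.
\end{lemma}

\begin{proof}
The two functions are real, hence equal. Write $\alpha=\xi\eta$ and
$\beta=\xi/\eta$, so that $\Delta_T=\xi+\xi^{-1}-\eta-\eta^{-1}$. No terms
cancel, so by the independence of characters $\Delta_T$ determines each of
$\xi$, $\eta$ up to inversion. The four choices give isomorphic oriented
representations.
\end{proof}

\subsection{Linear actions on $\cp$}
For characters $\alpha,\beta$ of $H$, let $P=P(\alpha,\beta)$ be $\cp$ with the
action $[z_0,z_1,z_2]\mapsto[z_0,\alpha^{-1}z_1,\beta^{-1}z_2]$. The
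\emph{weight} of a point $p\in P$ is the character $\chi_1$ by which its
isotropy group acts on the fibre of the hyperplane bundle. If
$\chi_1,\chi_2,\chi_3$ are the restrictions of $1,\alpha,\beta$ in some order,
then
\[
T_pP=(\chi_1/\chi_2,\ \chi_1/\chi_3).
\]
The components of the fixed set $P^g$ correspond to the distinct values among
$1,\alpha(g),\beta(g)$. We single out the point $p_0=[1,0,0]$, of weight $1$,
and the line $E=\{z_0=0\}$.

\subsection{Equivariant connected sums}\label{sec:sum}
Let $Y$ be an oriented $4$--manifold with an effective $\pi$--action. Suppose
that $y\in Y$ has isotropy group $H$ and $T_yY\cong\overline{T_{p_0}P}$. Then we
can form the equivariant connected sum $Y\#(\pi\times_HP)$ along the orbits of
$y$ and $p_0$. Since $P\setminus E$ is a linear ball, this amounts to replacing
each point of the orbit of $y$ by a copy of $E$. The fixed set of $g\notin H$ is
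unchanged. For $1\ne g\in H$, replacing $y$ has two effects on $Y^g$.
\begin{enumerate}
\item If $y$ is isolated in $Y^g$, then this component is lost. Otherwise the
surface through $y$ is summed with the $g$--fixed line through $p_0$, and $y$ is
replaced by the point of $E$ with weight $1$ at $g$.
\item A new component appears for each value $\chi\neq1$ among
$\alpha(g),\beta(g)$. It consists of the points of $E$ with weight $\chi$ at $g$.
\end{enumerate}

\section{Equivariant indices}

This section collects the facts we need from topology and analysis.

\subsection{Fixed sets and line bundles}
By Donaldson's theorem \cite{D}, $H^2(X;\bZ)$ has an orthonormal basis
$\{e_i\}_{i\in I}$. The $\pm e_i$ are the only classes of square $1$, and no
element of odd order sends one to its negative. We can therefore choose the
signs so that $\pi$ permutes the basis. Let $\pi_i$ be the stabilizer of
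$i\in I$, and let $I^g$ be the set of indices fixed by $g$. The following fact
is standard (see \cite{Ed}).

\begin{lemma}\label{lem:fixed}
For $g\ne1$, the set $X^g$ is a disjoint union of points and $2$--spheres, and
the algebra $A(g)=H^*(X^g;\bC)$ has dimension $|I^g|+2$.
\end{lemma}

\begin{proof}
An element of odd order has a fixed set consisting of points and orientable
surfaces. Let $C\subseteq\langle g\rangle$ have prime order. The groups
$H^q(X;\bZ)$ vanish for odd $q$ and are permutation modules, which have no
$C$--cohomology in odd degrees. Hence the Borel cohomology group $H^5_C(X;\bZ)$
is zero. Since $5>\dim X$, it maps onto $H^5_C(X^C;\bZ)$, which contains
$H^1(X^C;\bZ)\otimes H^4(C;\bZ)$. So the surfaces in $X^C$, which include those
in $X^g$, are spheres. The dimension of $A(g)$ is now the Euler characteristic
of $X^g$, and this is the Lefschetz number $|I^g|+2$.
\end{proof}

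We call these spheres \emph{singular spheres}. By the lemma we may fix a base
point $x_0\in X^\pi$.

Choose an invariant metric. Let $L_i$ be a Hermitian line bundle with
$c_1(L_i)=e_i$, equipped with a connection of harmonic curvature and a unit
vector over $x_0$. As $X$ is simply-connected, these data are unique up to a
unique isomorphism. Hence each $g\in\pi$ lifts uniquely to maps
$L_i\to L_{gi}$ preserving the data, and the lifts compose correctly.

The spin$^c$ structure with determinant $\bigotimes_i L_i^{-1}$ is unique. It is
a double cover of a bundle on which $\pi$ acts, so the lifts of the action form
an extension of $\pi$ by $\bZ/2$. This extension splits, and thus $\pi$ acts on
the spinors. If $k\colon I\to\bZ$ is invariant under a subgroup $H$, let
$\Ind(k)\in R(H)$ be the index of the Dirac operator twisted by
$L^k=\bigotimes_i L_i^{k_i}$. Its virtual dimension is
\begin{equation}\label{eq:dim}
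\frac18\Bigl(\sum_i(2k_i-1)^2-|I|\Bigr)=\sum_i\frac{k_i(k_i-1)}2 .
\end{equation}

\subsection{Positivity}
The next result is the known equivariant form of Donaldson's theorem (compare
\cite{B2}). We include the proof, which is the argument of Bauer and Furuta
\cite{BF} applied to a fixed subspace.

\begin{theorem}\label{thm:pos}
$\Ind(k)$ is an actual representation of $H$.
\end{theorem}

\begin{proof}
Reverse the orientation of $X$. This makes $b^+=0$ and changes the sign of the
index. Our invariant connection on the determinant line now has anti-self-dual
curvature. With it as reference connection, the monopole map is
\[
\ker d^*\oplus\Gamma(S^+)\to\Omega^+\oplus\Gamma(S^-),\qquad
(a,\phi)\mapsto\bigl(d^+a-\sigma(\phi),\ D\phi+a\cdot\phi\bigr),
\]
and it commutes with $S^1\times H$. After Sobolev completion it is a compact
perturbation of the Fredholm operator $d^+\oplus D$, and preimages of bounded
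sets are bounded \cite[Proposition 3.1]{BF}.

Given a character $\chi$ of $H$, restrict the map to the invariant forms and
the spinors on which $H$ acts by $\chi$. The restriction has the same two
properties, so it has an $S^1$--equivariant finite-dimensional approximation
\cite[Lemma 2.5, Theorem 2.6]{BF}. This is a pointed $S^1$--map
\[
(\bR^s\oplus\bC^a)^+\to(\bR^s\oplus\bC^b)^+,
\]
where $a-b$ is the multiplicity of $\chi$ in the index of $D$. It has degree
$\pm1$ on the fixed spheres, because the monopole map is the linear isomorphism
$d^+$ when $\phi=0$. In $S^1$--equivariant cohomology, the Thom class of the
target pulls back to $c$ times that of the source, for some
$c\in H^*(BS^1)=\bZ[v]$. Restricting to the fixed spheres gives $cv^a=\pm v^b$.
Thus $a\le b$.
\end{proof}

\subsection{The fixed point formula}\label{sec:fpf}
Let $g\ne1$, and orient the spheres in $X^g$. For a $g$--equivariant line bundle
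$L$, let $\ch_gL\in A(g)$ be the class equal to $z(1+c_1(L))$ on a component
where $g$ acts on the fibres by $z$. The Atiyah--Singer fixed point formula
\cite{AS} provides a class $U_g\in A(g)$, independent of $k$, such that
\[
\tr\bigl(g\mid\Ind(k)\bigr)=\tau(\ch_gL^k),\qquad\text{where}\quad
\tau(a)=\int_{X^g}a\,U_g .
\]
We need only the degree zero part of $U_g$. Up to a factor in $\mu$, it is
$1/\Delta_{T_xX}(g)$ at an isolated point $x$, and $1/(\nu-1)$ on a sphere whose
oriented normal planes are rotated by $\nu$. (These are the terms of the
holomorphic Lefschetz formula, twisted by a character.) By naturality, $\pi$
acts on the algebra $A(g)$ preserving $\tau$.

\begin{definition}
A \emph{point class} of a subalgebra $B\subseteq A(g)$ containing $1$ is an
element $\delta\in B$ with $\tau(\delta)=1$ and $B\delta=\bC\delta$.
\end{definition}

Thus $b\delta=\tau(b\delta)\delta$ for all $b\in B$. Distinct point classes of
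$B$ have product zero, since the product is a multiple of each. The point
classes of $A(g)$ itself correspond to the components of $X^g$: they are the
normalized top-degree classes. Write $\delta_x(g)$ for the point class of the
component containing $x$, and put $\delta_0=\delta_{x_0}$. Then
$\tau(a\delta_x)=a(x)$, the value at $x$ of the degree zero part of $a$. Also
$\delta_0\delta_x=0$ whenever $x\ne x_0$.

\section{The structure of the fixed point algebras}

We now extract from $A(g)$ the data for a connected sum. Here $g\neq 1$, and we
often omit it from the notation. For $i\in I^g$ put
\[
\ell_i=\ch_gL_i,\qquad u_i=\ell_i-1 .
\]
Then $u_i(x_0)=0$, and $h\ell_i=\ell_{hi}$ for $h\in\pi$. By
Theorem~\ref{thm:pos} and \eqref{eq:dim}, $\tau$ vanishes on every square-free
monomial in the $\ell_i$ or the $u_i$, including $1$. For the same reason,
\[
q_j=\tau(\ell_j^2)=\tau(u_j^2)\qquad\text{and}\qquad
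\lambda_{ij}=\tau(\ell_i\ell_j^2)/q_j\quad(i\ne j)
\]
are the values at $g$ of \emph{characters} $q_j$ of $\pi_j$ and $\lambda_{ij}$
of $\pi_i\cap\pi_j$. One should think of $\lambda_{ij}$ as the weight of $L_i$
on the $j$th summand.

\subsection{The quadratic relation}
Orthogonality will refer to the bilinear form $\tau(ab)$ on $A(g)$.

\begin{lemma}\label{lem:basis}
The elements $1$, $\delta_0$ and $u_i$ $(i\in I^g)$ form a basis of $A(g)$. The
form is non-degenerate, and each $u_i$ is orthogonal to the other basis
elements. If $j\notin I^g$, then $e_j\cdot F=0$ for every sphere
$F\subset X^g$.
\end{lemma}

\begin{proof}
We have $\tau(1)=\tau(u_i)=\tau(\delta_0u_i)=0$, $\tau(\delta_0)=1$,
$\tau(u_i^2)\ne0$, and $\tau(u_iu_j)=0$ for $i\ne j$. So the Gram matrix is
non-singular, and Lemma~\ref{lem:fixed} shows that we have a basis.

For $j\notin I^g$, let $L$ be the tensor product of the $L_i$ over the
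$\langle g\rangle$--orbit of $j$. By Theorem~\ref{thm:pos} and \eqref{eq:dim},
$\ch_gL-1$ is orthogonal to $1$ and to each $u_i$. It vanishes at $x_0$, so it
is orthogonal to $\delta_0$ as well, and hence is zero. But the degree of $L$
on $F$ is $e_j\cdot F$ times the size of the orbit.
\end{proof}

\begin{lemma}\label{lem:quad}
For distinct $i,j\in I^g$ we have
$(\ell_i-\lambda_{ij})(\ell_j-\lambda_{ji})=0$.
\end{lemma}

\begin{proof}
The product $u_iu_j$ is orthogonal to $1$, to $\delta_0$, and to $u_k$ for
$k\ne i,j$. Since $\tau(u_iu_j^2)=(\lambda_{ij}-1)q_j$, we get
$u_iu_j=(\lambda_{ji}-1)u_i+(\lambda_{ij}-1)u_j$. Therefore
$(\ell_i-\lambda_{ij})(\ell_j-\lambda_{ji})$ is a scalar $\kappa$.

Complex conjugation, followed by a change of sign on $H^2$, is a ring
involution of $A(g)$ which inverts $\ell_i$, $\ell_j$, $\lambda_{ij}$ and
$\lambda_{ji}$. Applying it gives
$\bar\kappa=\kappa/(\lambda_{ij}\lambda_{ji}\ell_i\ell_j)$. If $\kappa\ne0$,
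then $\ell_i\ell_j$ is a scalar, and $\tau(\ell_i\ell_j^2)$ is a multiple of
$\tau(\ell_j)=0$. This is impossible, since $\tau(\ell_i\ell_j^2)\in\mu$.
\end{proof}

Evaluation at $x_0$ shows that $\lambda_{ij}(g)=1$ or $\lambda_{ji}(g)=1$, and
\begin{equation}\label{eq:eigen}
u_iu_j=(\lambda_{ij}-1)u_j\qquad\text{whenever }\lambda_{ji}(g)=1 .
\end{equation}
Moreover, for any polynomial $R$, the product $(\ell_i-\lambda_{ij})R(\ell_j)$
is a scalar multiple of $\ell_i-\lambda_{ij}$. Hence
\begin{equation}\label{eq:orth}
\tau\bigl((\ell_i-\lambda_{ij})R(\ell_j)\bigr)=0 .
\end{equation}

\subsection{Ordering the summands}

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item If $i\ne i'$ lie in the same $\pi$--orbit in $I^g$, then $u_iu_{i'}=0$.
\item If the character $\lambda_{ij}$ is non-trivial, then
$\pi_j\subseteq\pi_i$.
\item The $\pi$--orbits in $I$ can be ordered so that $\lambda_{ij}$ is trivial
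unless the orbit of $i$ strictly precedes the orbit of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_g(i)$ be the dimension of the ideal $u_iA(g)$. It is constant on
$\pi$--orbits. Suppose that $\lambda_{ij}(g)\ne1$. Then $u_j\in u_iA(g)$ by
\eqref{eq:eigen}. The element $\ell_i-\lambda_{ij}$ annihilates $u_j$, but not
$u_i$, since $\tau((\ell_i-\lambda_{ij})u_i)=q_i$. Thus
\begin{equation}\label{eq:drop}
\lambda_{ij}(g)\ne1\quad\Longrightarrow\quad r_g(i)>r_g(j).
\end{equation}
In particular $\lambda_{ii'}=\lambda_{i'i}=1$ within an orbit, which gives (i).

Suppose that $\lambda_{ij}(g)\ne1$ and $h\in\pi_j\setminus\pi_i$. Applying $h$
to \eqref{eq:eigen} gives $u_{hi}u_j=(\lambda_{ij}-1)u_j$. Then
$0=u_iu_{hi}u_j=(\lambda_{ij}-1)^2u_j$, which is absurd. This proves (ii).

For (iii), order the orbits by decreasing $|\pi_i|$. Order those with a common
stabilizer $\langle t\rangle\ne1$ by decreasing $r_t(i)$, and apply (ii) and
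\eqref{eq:drop}.
\end{proof}

We fix such an ordering. By (ii), we may regard $\lambda_{ij}$ as a character of
$\pi_j$ which is trivial unless $\pi_j\subseteq\pi_i$.

\subsection{The linear action on a summand}

\begin{lemma}\label{lem:cubic}
There are characters $\alpha_j,\beta_j$ of $\pi_j$ such that, for every
$1\ne g\in\pi_j$, the minimal polynomial of $\ell_j$ in $A(g)$ is
\[
Q_j(z)=(z-1)(z-\alpha_j)(z-\beta_j).
\]
The action of $\pi_j$ on $P_j=P(\alpha_j,\beta_j)$ is effective.
\end{lemma}

\begin{proof}
We may assume that $\pi_j\ne1$. By \eqref{eq:orth}, the subalgebra
$\bC[\ell_j]$ is orthogonal to the $|I^g|-1$ independent elements
$\ell_i-\lambda_{ij}$, so its dimension is at most $3$. The elements
$1,u_j,u_j^2$ are independent, because the first two are, and $\tau$ vanishes on
these but not on the third. So the minimal polynomial is a cubic
$Q=z^3-s_1z^2+s_2z-s_3$. Its roots are the values $\ell_j(x)$. They lie in
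$\mu$, so $s_2=\bar s_1s_3$, and one of them is $\ell_j(x_0)=1$.

Applying $\tau$ to $Q(\ell_j)=0$ and to $\ell_j^{-1}Q(\ell_j)=0$ gives
\[
s_1=\tau(\ell_j^3)/q_j,\qquad s_3=q_j/\tau(\ell_j^{-1}).
\]
By Theorem~\ref{thm:pos} and \eqref{eq:dim}, $s_1$ is the trace of $g$ on a
$3$--dimensional representation $W$ of $\pi_j$, and $s_3$ is the value of a
character. The equation $Q(1)=0$ reads $1+\bar s_1s_3=s_1+s_3$, and this holds
at $g=1$ too. Hence $1\oplus(W^*\otimes s_3)\cong W\oplus s_3$. Taking
determinants gives $s_3^2=(\det W)^2$, so $s_3=\det W$.

Thus $Q$ is the characteristic polynomial of $g$ on $W$. It has the root $1$
when $g$ generates $\pi_j$, so $W=1\oplus\alpha_j\oplus\beta_j$. Finally,
$Q\ne(z-1)^3$, since every nilpotent element of $A(g)$ has square zero.
\end{proof}

We choose the same pair $\alpha_j,\beta_j$ for all $j$ in an orbit, so that the
corresponding $P_j$ form a copy of $\pi\times_{\pi_j}P_j$.

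\subsection{Local classes}
To compare points of $X$ with points of the models, we attach to both the same
kind of object.

\begin{definition}\label{def:local}
Let $T$ be a faithful oriented $4$--dimensional representation of a subgroup
$H\ne1$. A \emph{local class} on $H$ of \emph{type} $T$ is a family
$\delta(g)\in A(g)$, for $1\ne g\in H$, with $\tau(\delta(g))=1$ and the
following properties.
\begin{enumerate}
\item[(a)] $\delta(g)^2=\varepsilon(g)\delta(g)$ for a scalar
$\varepsilon(g)\sim\Delta_T(g)$.
\item[(b)] If $T=(1,\nu)$, there is an integer $d_F\ge0$ for each singular
sphere $F$ of $X$, such that
$|\langle\delta(g),F\rangle|=d_F|\nu(g)-1|$ whenever $F\subset X^g$.
\item[(c)] For each $i\in I$ there is a character $w_i$ of $H$, trivial unless
$H\subseteq\pi_i$, such that $\tau(\ell_i\delta(g))=w_i(g)$ for
$1\ne g\in H\cap\pi_i$.
\end{enumerate}
We call the $w_i$ the \emph{weights} of $\delta$.
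\end{definition}

In case (b), the value of $\delta$ at a generator of $H$ is a non-zero element
of square zero, so it lies in $H^2(X^H;\bC)$. Therefore
\begin{equation}\label{eq:dF}
d_F\ne0\quad\text{for some sphere }F\subset X^H .
\end{equation}

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item For $x\in X^H$, the family $\delta_x$ is a local class of type $T_xX$.
\item Let $H\subseteq\pi_j$, let $p\in P_j^H$ have weight $\chi_1$, and write
$Q_j=(z-\chi_1)(z-\chi_2)(z-\chi_3)$. Then
\[
\delta_p=(\ell_j-\chi_2)(\ell_j-\chi_3)/q_j
\]
is a local class of type $T_pP_j$, with $w_j=\chi_1$ and $w_i=\lambda_{ij}$ for
$i\ne j$.
\item If $\delta$ is a local class of type $T$, then
$\delta^*=\delta-\varepsilon$ is a local class of type $\overline T$ with the
same weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Properties (a) and (b) restate the degree zero part of $U_g$, with $d_F=1$
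if $F$ is the component of $X^H$ through $x$, and $d_F=0$ otherwise. If
$H\subseteq\pi_i$, then $w_i$ is the action on the fibre of $L_i$ at $x$.
Otherwise take $h\in H\setminus\pi_i$. Then $u_i(x)=u_{hi}(x)$ and
$u_iu_{hi}=0$, so $\ell_i(x)=1$.

(ii) Clearly $\tau(\delta_p)=1$ and $\ell_j\delta_p=\chi_1\delta_p$. This gives
(a), with $\varepsilon=(\chi_1-\chi_2)(\chi_1-\chi_3)/q_j$. Together with
\eqref{eq:orth} and Lemma~\ref{lem:order}(ii), it also gives (c). For (b),
suppose that $\chi_1=\chi_2$. On a sphere $F\subset X^g$ we have
$\ell_j=z(1+e_j)$ with $z\in\{\chi_1,\chi_3\}$, and so
$\delta_p=\pm z(\chi_1-\chi_3)e_j/q_j$ there. Thus we can take
$d_F=|e_j\cdot F|$.

(iii) We have $(\delta^*)^2=-\varepsilon\delta^*$ and
$\tau(1)=\tau(\ell_i)=0$. In case (b), $\delta^*=\delta$.
\end{proof}

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item A local class determines its type up to oriented isomorphism.
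\item Two local classes on $H$ which are annihilated by $\delta_0(g)$ for all
$g$, and which agree at a generator of $H$, are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta$ have types $T$ and $T'$. By (a) and Lemma~\ref{lem:euler}, we
need only consider $T=(1,\nu)$ and $T'=(1,\nu')$. Take $F$ as in \eqref{eq:dF}.
Squaring the equation in (b) gives
\[
d_F^2\,(2-\nu-\nu^{-1})=(d'_F)^2\,(2-\nu'-\nu'^{-1})
\]
on $H$. By the independence of characters, $\nu'=\nu^{\pm1}$.

(ii) The two classes have the same weights. Indeed, if $H\subseteq\pi_i$ then
$w_i$ is determined by its value at the generator, and otherwise it is trivial.
So for each $g$ their difference is orthogonal to the basis of
Lemma~\ref{lem:basis}.
\end{proof}

\section{Connected sums and the proof of Theorem A}

We construct $Y$ by attaching the $P_j$ to a sphere, one orbit at a time, in the
order given by Lemma~\ref{lem:order}. At each stage the fixed sets are described
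by a subalgebra of $A(g)$.

\subsection{Attaching the summands}
Let $Y_\emptyset=S^4$ be the unit sphere in $\bR\oplus T_{x_0}X$, oriented so
that the pole $y_0=(1,0)$ has tangent representation $T_{x_0}X$. The complement
of $y_0$ is a copy of $\overline{T_{x_0}X}$.

Let $J\subseteq I$ be the union of an initial segment of orbits. The manifold
$Y_J$ will be obtained from $S^4$ by the operation of Section~\ref{sec:sum},
successively replacing points other than $y_0$ by the lines $E_j\subset P_j$ for
$j\in J$. For a singular point $y\in Y_J$, define a family $\delta_y$ on $\pi_y$
by
\[
\delta_y=\begin{cases}
\delta_0&\text{if }y=y_0,\\
\delta_0^*&\text{if $y$ is another point of }S^4,\\
\delta_p&\text{if $y$ is a point $p$ of some }E_j .
\end{cases}
\]
By Lemma~\ref{lem:examples}, $\delta_y$ is a local class of type $T_yY_J$ on
every non-trivial subgroup of $\pi_y$. We have $h\delta_y=\delta_{hy}$ for
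$h\in\pi$. Also $\delta_0\delta_y=0$ for $y\ne y_0$, because $\delta_p$ is
divisible by $u_j$ when $p\in E_j$.

Let $B_J(g)\subseteq A(g)$ be the span of $1$, $\delta_0$ and the $u_i$ with
$i\in J\cap I^g$. It is the orthogonal complement of the $u_k$ with
$k\in I^g\setminus J$. By \eqref{eq:eigen} and Lemma~\ref{lem:order}(iii), every
element of $B_J(g)$ acts on such a $u_k$ by a scalar. Hence $\tau(bb'u_k)=0$ for
$b,b'\in B_J(g)$, and so $B_J(g)$ is a subalgebra.

\begin{proposition}\label{prop:main}
The manifolds $Y_J$ can be constructed so that, for every $g\ne1$, the map
$y\mapsto\delta_y(g)$ induces a bijection from the components of $Y_J^g$ to the
point classes of $B_J(g)$.
\end{proposition}

\begin{proof}
The point classes of $B_\emptyset(g)$ are $\delta_0$ and $\delta_0^*$. They
coincide exactly when $g$ fixes a $2$--sphere in $S^4$, so the statement holds
for $J=\emptyset$.

Suppose that it holds for $J$. Let $O$ be the next orbit, let $H$ be its
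stabilizer, and put $J'=J\cup O$. If $H=1$, attach the summands along any free
orbit; neither the fixed sets nor the algebras change. So let
$H=\langle t\rangle\ne1$. For $k\in O$, let $\gamma_k=\delta_{p_0}^*$ for the
point $p_0\in P_k$. Explicitly,
\[
\gamma_k=\bigl((\ell_k-\alpha_k)(\ell_k-\beta_k)-(1-\alpha_k)(1-\beta_k)\bigr)/q_k .
\]
This is a local class on $H$ of type $\overline{T_{p_0}P_k}$. Its weights $w_i$
are trivial for $i\notin J$, so $\gamma_k(g)\in B_J(g)$. It is divisible by
$u_k$, so $\gamma_k(g)$ is a point class of $B_J(g)$ and is annihilated by
$\delta_0$. By Lemma~\ref{lem:order}(i), $\gamma_k\gamma_{k'}=0$ for $k\ne k'$
in $O$.

\smallskip
\emph{The connecting point.} Fix $j\in O$, and let $C$ be the component of
$Y_J^H$ corresponding to $\gamma_j(t)$. Then $C\ne\{y_0\}$, since otherwise
$\delta_0\gamma_j=\delta_0^2\ne0$ at $t$. For every $y\in C\setminus\{y_0\}$,
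Lemma~\ref{lem:rigid} gives
\[
\delta_y=\gamma_j\quad\text{and}\quad T_yY_J\cong\overline{T_{p_0}P_j}
\qquad\text{on }H .
\]
We need such a point $y$ whose isotropy group is exactly $H$.

If $C=\{y\}$, then $\gamma_j(t)^2\ne0$. For $h\in\pi_y$ we have
$\gamma_{hj}=h\delta_y=\gamma_j$, so $\gamma_j\gamma_{hj}\ne0$ and $hj=j$. Thus
$\pi_y=H$.

If $C$ is a surface, let $K\supseteq H$ be its pointwise stabilizer, and take
$y\in C\setminus\{y_0\}$ with $\pi_y=K$. Apply \eqref{eq:dF} to the local class
$\delta_y$ on $K$. It gives a sphere $F\subset X^K$ which pairs non-trivially
with $\delta_y(t)=\gamma_j(t)$. Since $\gamma_j(t)$ is a polynomial in $\ell_j$,
we have $e_j\cdot F\ne0$. By Lemma~\ref{lem:basis}, $K$ fixes $j$. Thus $K=H$.

We can now define $Y_{J'}=Y_J\#(\pi\times_HP_j)$, attaching $P_{hj}$ at $hy$.

\smallskip
\emph{The bijection.} For $g\notin H$ nothing changes, so let $1\ne g\in H$. A
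point of $E_k$ with weight $1$ at $g$ exists only if $\gamma_k^2=0$. Its class
is then $\delta_{p_0}=\gamma_k$, which is the class of the surface on which it
lies. By Section~\ref{sec:sum}, the classes are therefore still constant on
components, and the list of classes of components changes as follows:
\begin{enumerate}
\item delete each $\gamma_k$ with $\gamma_k^2\ne0$;
\item add one class $\delta_p$, where $p\in E_k$ has weight $\chi$, for each
$k\in O$ and each value $\chi\ne1$ among $\alpha_k(g),\beta_k(g)$.
\end{enumerate}
We check that the point classes change in the same way from $B_J$ to $B_{J'}$.

The point classes of $B_{J'}$ annihilated by all the $u_k$, $k\in O$, are
orthogonal to these $u_k$. They are therefore exactly the point classes $\delta$
of $B_J$ with $\delta u_k=0$ for all $k\in O$. Any point class $\delta$ of $B_J$
acts on $u_k$ and on its multiple $\gamma_k$ by the same scalar. So
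$\delta u_k\ne0$ if and only if $\delta\gamma_k\ne0$, and this happens if and
only if $\delta=\gamma_k$ and $\gamma_k^2\ne0$. This accounts for (i).

Any other point class $\delta$ of $B_{J'}$ satisfies $\ell_k\delta=\chi\delta$
for some $k\in O$ and some root $\chi\ne1$ of $Q_k$. Then $\delta\in u_kA(g)$,
and $k$ is unique by Lemma~\ref{lem:order}(i). By \eqref{eq:eigen}, each basis
element of $B_{J'}$ other than $u_k$ acts on the ideal $u_kA(g)$ by a scalar. So
the pair $(k,\chi)$ determines all the numbers $\tau(b\delta)$ for
$b\in B_{J'}$. It therefore determines $\delta$, since the form is
non-degenerate on $B_{J'}$. Conversely, the class $\delta_p$ in (ii) lies in
$B_{J'}\cap u_kA(g)$ and satisfies $\ell_k\delta_p=\chi\delta_p$, so it is a
point class. This accounts for (ii).
\end{proof}

\subsection{The proof of Theorem A}
Let $Y=Y_I$. Sending the dual of $e_j$ to the class of a complex line in $P_j$
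defines an equivariant isometry $H_2(X;\bZ)\cong H_2(Y;\bZ)$.

Since $B_I(g)=A(g)$, Proposition~\ref{prop:main} gives, for each subgroup
$H=\langle t\rangle\ne1$, an equivariant bijection $\Phi_H$ from the components
of $X^H$ to those of $Y^H$. It is defined by $\delta_x(t)=\delta_y(t)$. If $x$
and $y$ lie in corresponding components, then $\delta_x=\delta_y$ on all of $H$.
This is clear for the components of $x_0$ and $y_0$, and follows from
Lemma~\ref{lem:rigid}(ii) for the others. Consequently the $\Phi_H$ are
compatible with the inclusions $X^H\subseteq X^K$ and $Y^H\subseteq Y^K$ for
$1\ne K\subseteq H$. By Lemma~\ref{lem:rigid}(i), they preserve the oriented
tangent representations, and in particular the dimensions of the components.

It remains to assemble the $\Phi_H$ into a homeomorphism. Call a singular point
$x$ a \emph{vertex} if it is isolated in the fixed set of $H=\pi_x$. Then
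$\Phi_H(\{x\})$ is a point with isotropy group $H$, by equivariance. This defines
$f$ as an equivariant bijection on vertices. Every other singular point lies on
exactly one singular sphere.

Let $F\subset X$ be a singular sphere, with pointwise stabilizer $K$ and setwise
stabilizer $N$. Then $F'=\Phi_K(F)$ is a sphere with setwise stabilizer $N$. For
$K\subseteq H\subseteq N$, the map $\Phi_H$ matches the components of $F^H$ with
those of $(F')^H$, so the pointwise stabilizer of $F'$ is also $K$. If $N=K$,
neither sphere contains a vertex, and we choose any homeomorphism $F\to F'$.
Otherwise $N/K$ acts on each sphere by rotations. The vertices on the spheres
are then the poles, and $\Phi_N$ matches them. The angles of rotation agree up
to sign, since they can be read off from the $K$--fixed planes in the tangent
representations at corresponding poles. So there is an $N$--equivariant
homeomorphism $F\to F'$ extending $f$ on the poles.

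Do this for one sphere in each $\pi$--orbit, and extend equivariantly. We obtain
an equivariant homeomorphism $f\colon\Sing(X)\to\Sing(Y)$. The components of $x$
and $f(x)$ correspond under $\Phi_{\pi_x}$, so $T_xX\cong T_{f(x)}Y$. \qed

\subsection{The proof of Theorem B}
If $\Sing(X)$ is discrete, then so is $\Sing(Y)$. Singular spheres are never
lost in the construction, so there are none in $S^4$ or in any $P_j$. Hence the
singular points of $S^4$ are fixed by $\pi$, and those of $P_j$ are fixed by
$\pi_j$. Each $\pi_j\ne1$ is the isotropy group of a singular point at an
earlier stage, so $\pi_j=\pi$ by induction. Thus the actions on $Y$ and $X$ are
semi-free. \qed

\subsection{Homology classes of singular spheres}
We end with a supplement to Theorem~A.

\begin{proposition}\label{prop:classes}
Let $F\subset X^g$ be a singular sphere and let $F'=f(F)$. Orient them so that
$g$ rotates their normal planes by the same $\nu\in\mu$. Then the isometry above
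sends $[F]$ to $[F']$.
\end{proposition}

\begin{proof}
Let $\delta_F\in A(g)$ be the point class of $F$. By construction, $F'$ is the
connected sum of those $g$--fixed lines $\Lambda\subset P_j$ whose points have
$\delta_p=\delta_F$, and possibly a sphere in $S^4$. If $\Lambda\subset P_j$ is
one of these lines, then $\delta_p$ pairs non-trivially with $F$, so
$e_j\cdot F\ne0$.

Conversely, suppose that $e_j\cdot F\ne0$. Then $g\in\pi_j$ by
Lemma~\ref{lem:basis}, and $\ell_j=\chi_1(1+e_j)$ on $F$ for a double root
$\chi_1$ of $Q_j$. So $P_j$ has a $g$--fixed line $\Lambda$. In its complex
orientation the normal rotation is $\chi_1/\chi_3$, and for $p\in\Lambda$ we have
\[
\langle\delta_p,F\rangle\sim(\chi_1/\chi_3-1)\,(e_j\cdot F)\ne0 .
\]
Since $\delta_p$ is the class of a component of $Y^g$, it is a point class of
$A(g)$. Hence $\delta_p=\delta_F$, and $\Lambda$ is part of $F'$. Now
$\chi_1/\chi_3=\nu^{\pm1}$, according as the orientations of $\Lambda$ and $F'$
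agree or not, while $\langle\delta_F,F\rangle\sim\nu-1$ by
Section~\ref{sec:fpf}. Since $\nu^{-1}-1\sim-(\nu-1)$, we get
$e_j\cdot F=\pm1$ with the same sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M F Atiyah, I M Singer, \emph{The index of elliptic operators III},
Ann. of Math. 87 (1968) 546--604.

\bibitem{B1} D Baraglia, \emph{Tautological classes of definite $4$--manifolds},
Geom. Topol. 27 (2023); arXiv:2008.04519.

\bibitem{B2} D Baraglia, \emph{Weights of finite cyclic actions on definite
$4$--manifolds}, preprint (2026), arXiv:2609.14328.

\bibitem{BF} S Bauer, M Furuta, \emph{A stable cohomotopy refinement of
Seiberg--Witten invariants I}, Invent. Math. 155 (2004) 1--19;
arXiv:math/0204340.

\bibitem{D} S K Donaldson, \emph{An application of gauge theory to
four-dimensional topology}, J. Differential Geom. 18 (1983) 279--315.

\bibitem{Ed} A L Edmonds, \emph{Aspects of group actions on four-manifolds},
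Topology Appl. 31 (1989) 109--124.

\bibitem{Ed1} A L Edmonds, \emph{Periodic maps of composite order on positive
definite $4$--manifolds}, Geom. Topol. 9 (2005) 315--339.

\bibitem{HL2} I Hambleton, R Lee, \emph{Perturbation of equivariant moduli
spaces}, Math. Ann. 293 (1992) 17--37.

\bibitem{HL1} I Hambleton, R Lee, \emph{Smooth group actions on definite
$4$--manifolds and moduli spaces}, Duke Math. J. 78 (1995) 715--732.

\bibitem{HT} I Hambleton, M Tanase, \emph{Permutations, isotropy and smooth
cyclic group actions on definite $4$--manifolds}, Geom. Topol. 8 (2004)
475--509.

\bibitem{T} M Tanase, \emph{Smooth finite cyclic group actions on positive
definite four-manifolds}, PhD thesis, McMaster University (2002).

\end{thebibliography}

\end{document}
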